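\documentclass[onecolumn,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Holomorphic Wiener chaos and Gaussian mixtures:\\ the limit laws of Husimi functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a homogeneous holomorphic polynomial in independent standard complex Gaussian variables. We prove that $P$ is distributed as a complex Gaussian variable with an independent random variance, whatever the degree and the number of variables. The proof combines Hodge--Riemann relations on the graph of $P$ with a sign principle for one-parameter families of Hermitian forms. As an application, we determine all the limit laws of Husimi functions of pure states on products of projective spaces of growing dimension: they are exactly the mixtures of exponential laws with mean at most one. This solves the high-dimensional problem of maximal delocalization, the opposite extreme to the Lieb--Solovej inequalities, for all convex functionals at once.
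\end{abstract}

\section{Introduction}

This paper concerns the distribution of the values of a holomorphic polynomial in many variables. Our main result (Theorem \ref{T:main}) states that, if $P$ is homogeneous of positive degree and $Z$ is a standard complex Gaussian vector, then
\begin{equation}\label{mix}
P(Z)\overset{\mathrm{law}}{=}\sqrt{V}\,\xi ,
\end{equation}
where $\xi$ is a standard complex Gaussian variable and $V\geq 0$ is independent of $\xi$. For a determinant or a permanent, (\ref{mix}) follows by conditioning on all rows but one. A general polynomial is not linear in any group of variables, and there is no apparent $\sigma$-field on which to condition.

\bigskip

The problem to which we apply (\ref{mix}) is that of the \textit{most delocalized} quantum states. A pure state of a spin system, or of a system of bosons, is a homogeneous polynomial on a sphere or on a product of spheres, and its squared modulus is called its Husimi function. Lieb and Solovej \cite{LS1,LS2} proved, for a single sphere, that coherent states maximize every convex functional of the Husimi function. The opposite extreme was asked for by \.{Z}yczkowski \cite{Zy} and by Baecklund and Bengtsson \cite{BB} in the case of one spin. For many particles, Sugita \cite{Su} proposed delocalization as a measure of complexity. Xu, Yu and Zhang \cite{XYZ} studied it numerically for up to twenty qubits, where random states are the most delocalized of their examples; the general bound they record is the one given by a constant Husimi function.

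We solve the problem in the limit where the dimension of the phase space tends to infinity, by finding \textit{all} the possible limit laws (Theorem \ref{T:husimi}). The exponential law, which is the one produced by random states, turns out to be the smallest of them in the convex order. We do not determine the extremal states in a fixed dimension, and we give no rate of convergence.

\bigskip

The earlier results closest to (\ref{mix}) are of two kinds. (a) \textit{Moment inequalities.} The bound $\E|P|^{2r}\geq r!\,(\E|P|^{2})^{r}$ for integer $r$ follows from Bombieri's inequality \cite{BBEM}; see \cite[Lemma 3.2]{Gh}, and \cite{Ch} for recent moment comparisons on Gaussian chaoses. Relation (\ref{mix}) says that $\E|P|^{2r}/r!$ is itself a moment sequence, and it gives information on the density that such inequalities do not. (b) \textit{Archimedean zeta functions.} Davis, L\H{o}rincz and Yang \cite{DLY} located the first pole of $\E|P|^{2s}/\Gamma(1+s)$, by using the positivity of a polarization on the lowest piece of a Hodge filtration. We show that, for homogeneous $P$, this function is the Mellin transform of a probability measure. We have not found (\ref{mix}) in the literature, either as a theorem or as a conjecture.

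\bigskip

Here is the plan of the proof. By Bernstein's theorem, one has to show that the characteristic function of $P(Z)$ is completely monotone in the squared frequency $s$. We approximate this function by the first diagonal entry of a Hermitian form $G_{s}$ on a graded space of polynomials. Harmonic forms on the graph of $P$ show that the successive Schur complements of $G_{s}$ are definite, with alternating signs. A finite-dimensional argument then shows that minus the derivative of the first entry is a first entry of another form with the same properties, so that one can iterate.

Several ingredients are borrowed. The K\"{a}hler identities with coefficients in a variation of Hodge structure are due to Deligne (see \cite{Zu,Si}), and the cut-off argument on a complete manifold is Gaffney's \cite{Ga}. The alternating sign rule is a flat analogue, for a smooth hypersurface, of the rule conjectured by Schmid and Vilonen \cite{SV} on flag varieties. The iteration is a block version of the Geronimus transformation of orthogonal polynomials. In Section 5 we use two devices from physics: the replacement of weakly perturbed spins by oscillators \cite{HP}, and the addition of a phase reference to fix the number of particles \cite{BRS}.

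\bigskip

Section 2 contains the sign principle, and Section 3 constructs the forms to which it applies. The main theorem and its first consequences are in Section 4. Section 5 deals with Husimi functions.

\section{A sign principle for completely monotone functions}

A standard complex Gaussian vector in $\C^{N}$ has law $\gamma_{N}$, with density $\pi^{-N}e^{-|z|^{2}}$. We write $\xi$ for a variable with law $\gamma_{1}$, and $\cE$ for an exponential variable with mean one. Polynomials are holomorphic unless otherwise stated, and Hermitian forms are linear in the first argument. A smooth function $f$ on $(0,\infty)$ is \textit{completely monotone} if $(-1)^{r}f^{(r)}\geq 0$ for every $r\geq 0$.

\bigskip

\textbf{Definition A --} We denote by $\M$ the class of the laws of $V\cE$, where $V\geq 0$ is a finite random variable independent of $\cE$. A complex random variable $W$ is a \textit{Gaussian mixture} if it has the law of $\sqrt{V}\xi$, with $V$ independent of $\xi$. Equivalently, the law of $W$ is rotation invariant and the law of $|W|^{2}$ is in $\M$.

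\begin{lemma}\label{L:M}
Let $X\geq 0$, and set $\varphi(s)=\E J_{0}(2\sqrt{sX})$, where $J_{0}$ is the Bessel function. The law of $X$ is in $\M$ if and only if $\varphi$ is completely monotone. The class $\M$ is closed under weak convergence and under mixing.
\end{lemma}

\begin{proof}
The function $\varphi$ determines the law of $X$, since it gives the characteristic function of $\sqrt{X}$ times an independent uniform phase. For $X=V\cE$ one has $\varphi(s)=\E e^{-sV}$. Since $\varphi(0+)=1$, the first claim is Bernstein's theorem. The second follows because complete monotonicity is preserved by pointwise limits and by averaging (see \cite[Chapter 1]{SSV}).
\end{proof}

\textbf{Definition B --} Let $E=\bigoplus_{j\geq 0}E_{j}$ be an algebraic direct sum of finite-dimensional complex spaces, and let $a$ be a linear operator with $aE_{j}\subseteq E_{j+1}$. Put $F_{j}=E_{0}\oplus\cdots\oplus E_{j}$, $F_{-1}=\{0\}$, and $\cL u=au+ju$ for $u\in E_{j}$. A family $\{G_{s}:s>0\}$ of Hermitian forms on $E$, smooth in $s$, is \textit{admissible} if:

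\begin{description}
\item[(B-i)] $s\,\partial_{s}G_{s}(u,v)=G_{s}(\cL u,v)$ for all $u,v\in E$;

\item[(B-ii)] as $s\downarrow 0$, $G_{s}(u,v)=O(s^{\max(i,j)})$ for $u\in E_{i}$ and $v\in E_{j}$, and the restriction of $(-s)^{-j}G_{s}$ to $E_{j}$ converges to a positive definite form $c_{j}$;

\item[(B-iii)] (\textit{Alternating signs}) for all $s>0$ and $j\geq 0$, one has $(-1)^{j}G_{s}(u,u)>0$ for every non-zero $u\in F_{j}$ which is $G_{s}$-orthogonal to $F_{j-1}$.
\end{description}

Condition (B-iii) implies that $G_{s}$ is non-degenerate on each $F_{j}$ and positive definite on $E_{0}$.

\begin{theorem}\label{T:sign}
If $\{G_{s}\}$ is admissible, then $s\mapsto G_{s}(u,u)$ is completely monotone for every $u\in E_{0}$.
\end{theorem}

\begin{proof}
Let $E^{\prime}=\bigoplus_{j\geq 1}E_{j}$, graded by $E_{j}^{\prime}=E_{j+1}$. By (B-ii), we can define two families of Hermitian forms on $E^{\prime}$ by
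\begin{equation*}
I_{s}(u,v)=\int_{0}^{s}G_{t}(u,v)\frac{\dd t}{t},\qquad G_{s}^{\prime}=-\frac{1}{s}I_{s}.
\end{equation*}
Observe that $\cL E\subseteq E^{\prime}$. Integrating (B-i) and using (B-ii) gives
\begin{equation}\label{IL}
I_{s}(\cL u,v)=G_{s}(u,v),\qquad u\in E,\ v\in E^{\prime}.
\end{equation}
If $u\in E_{0}$ then $\cL u=au$, so that $s\,\partial_{s}G_{s}(u,u)=\overline{G_{s}(u,au)}=I_{s}(au,au)$. In other words,
\begin{equation}\label{step}
-\partial_{s}G_{s}(u,u)=G_{s}^{\prime}(au,au),\qquad au\in E_{0}^{\prime}.
\end{equation}
It is therefore enough to prove that $\{G_{s}^{\prime}\}$ is admissible. Indeed, (\ref{step}) can then be iterated, and each right-hand side is non-negative by (B-iii).

By (\ref{IL}), $s\,\partial_{s}G_{s}^{\prime}(u,v)=G_{s}^{\prime}((\cL-1)u,v)$, which is (B-i) for the new grading. Property (B-ii) follows by integration, with limit $c_{j+1}/(j+1)$ on $E_{j}^{\prime}$. Now write $F_{j}^{+}=E_{1}\oplus\cdots\oplus E_{j}$ and $F_{0}^{+}=\{0\}$. Property (B-iii) for $G^{\prime}$ amounts to the following statement, for $j\geq 1$:
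\begin{description}
\item[$(\ast_{j})$] for all $s>0$, $(-1)^{j}I_{s}(u,u)>0$ for every non-zero $u\in F_{j}^{+}$ which is $I_{s}$-orthogonal to $F_{j-1}^{+}$.
\end{description}
We argue by induction, so we may assume that $I_{s}$ is non-degenerate on $F_{j-1}^{+}$ for every $s$. For $q\in E_{j}$, let $u_{s}(q)$ be the unique element of $q+F_{j-1}^{+}$ which is $I_{s}$-orthogonal to $F_{j-1}^{+}$. We must show that the signed Schur complement
\begin{equation*}
S_{s}(q)=(-1)^{j}I_{s}(u_{s}(q),u_{s}(q))
\end{equation*}
is positive definite. The vector $u_{s}(q)$ is smooth in $s$ and its derivative lies in $F_{j-1}^{+}$. Hence
\begin{equation}\label{cross}
s\,\partial_{s}S_{s}(q)=(-1)^{j}G_{s}(u_{s}(q),u_{s}(q)).
\end{equation}
After each $E_{i}$ is rescaled by $s^{-i/2}$, the form $I_{s}$ on $F_{j}^{+}$ converges, as $s\downarrow 0$, to the block diagonal form with blocks $(-1)^{i}c_{i}/i$. Thus $s^{-j}S_{s}\rightarrow c_{j}/j$, and $S_{s}$ is positive definite for small $s$.

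Suppose that there is a first $s_{0}>0$ at which this fails. Then $S_{s_{0}}$ is positive semidefinite and has a null vector $q\neq 0$. Consequently, $u=u_{s_{0}}(q)$ is $I_{s_{0}}$-orthogonal to the whole of $F_{j}^{+}$. Since $\cL F_{j-1}\subseteq F_{j}^{+}$, relation (\ref{IL}) shows that $u$ is $G_{s_{0}}$-orthogonal to $F_{j-1}$. By (B-iii) and (\ref{cross}), $S_{s}(q)$ has a strictly positive derivative at $s_{0}$. This is impossible, because $S_{s}(q)>0=S_{s_{0}}(q)$ for $s<s_{0}$.
\end{proof}

\section{Hodge--Riemann relations on the graph of a polynomial}

\subsection{An admissible family}

Throughout this section, $P$ is a homogeneous polynomial of degree $d\geq 1$ on $\C^{N}$. We assume that $P$ is \textit{non-singular}, meaning that $\nabla P(z)\neq 0$ for $z\neq 0$. Fix integers $k\geq 0$ and $0\leq m<d$. Let $E_{j}$ be the space of homogeneous polynomials of degree $m+jd$, and let $a$ be multiplication by $P$. For $y\in\C$, put $\kappa_{s}^{b,c}(y)=\partial_{y}^{b}\partial_{\bar{y}}^{c}e^{-s|y|^{2}}$. If $Z$ has law $\gamma_{N}$, define
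\begin{equation}\label{G}
G_{s}(A,B)=(-s)^{-k}\,\E\left[A(Z)\overline{B(Z)}\,\kappa_{s}^{k+i,k+j}(P(Z))\right],\qquad A\in E_{i},\ B\in E_{j}.
\end{equation}

\begin{theorem}\label{T:HR}
The family (\ref{G}) is admissible.
\end{theorem}

The first two conditions are elementary. By differentiating the identity $s\partial_{s}e^{-s|y|^{2}}=y\partial_{y}e^{-s|y|^{2}}$ we obtain $s\partial_{s}\kappa_{s}^{b,c}=y\kappa_{s}^{b+1,c}+b\kappa_{s}^{b,c}$, which gives (B-i). Leibniz's rule yields
\begin{equation}\label{kappa}
\kappa_{s}^{b,c}(y)=e^{-s|y|^{2}}\sum_{r\leq\min(b,c)}r!\binom{b}{r}\binom{c}{r}(-s)^{b+c-r}\,y^{c-r}\,\bar{y}^{b-r},
\end{equation}
and (B-ii) follows, with $c_{j}(A,B)=(k+j)!\,\E[A(Z)\overline{B(Z)}]$. Moreover, $G_{s}(A,B)$ equals $s^{(i+j)/2}$ times the form $G_{1}(A,B)$ associated with $\sqrt{s}P$. It remains to prove (B-iii) for $s=1$, and this occupies the rest of the section.

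\subsection{K\"{a}hler identities}

Let $Y=\{x=(z,P(z)):z\in\C^{N}\}\subset\C^{N+1}$, with the K\"{a}hler form $\omega$ induced by $i\sum_{\alpha}\dd x_{\alpha}\wedge\dd\bar{x}_{\alpha}$. We use $z$ as a global coordinate and write $\dd z=\dd z_{1}\wedge\cdots\wedge\dd z_{N}$. Since $Y$ is closed, it carries compactly supported cut-off functions $\chi_{r}(x)=\chi(|x|/r)\uparrow 1$ with $|\dd\chi_{r}|\leq C/r$.

The second fundamental form of $Y$ is bounded. Indeed, it vanishes if $d=1$. For $d\geq 2$ its norm is at most $C|\nabla^{2}P|/(1+|\nabla P|^{2})^{1/2}$, while $|\nabla^{2}P(z)|\leq C|z|^{d-2}$ and $|\nabla P(z)|\geq c|z|^{d-1}$.

Let $\mathfrak{F}=\C[t_{1},\ldots,t_{N+1}]$, endowed with the Fock inner product: distinct monomials are orthogonal, and $\langle t^{b},t^{b}\rangle=b!$. The adjoint of multiplication by $t_{\alpha}$ is $\partial/\partial t_{\alpha}$.

\bigskip

\textbf{Definition C --} A form of \textit{type} $(p,q,\ell)$ is a $(p,q)$-form on $Y$ whose values are homogeneous of degree $\ell$ in $\mathfrak{F}$. Its \textit{bidegree} is $(p-\ell,q+\ell)$, and its \textit{level} is $q+\ell$. A \textit{form} is a finite sum of forms of various types. The $L^{2}$ inner product $(\cdot,\cdot)$ and all formal adjoints are taken with respect to the measure $e^{-|x|^{2}}\omega^{N}/N!$.

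\bigskip

The forms of a given bidegree are the sections of a bundle of \textit{finite} rank. We introduce the operators
\begin{equation*}
\delta=\partial-\sum_{\alpha}\bar{x}_{\alpha}\,\dd x_{\alpha}\wedge,\qquad
\theta=\sum_{\alpha}t_{\alpha}\,\dd x_{\alpha}\wedge,\qquad
\vartheta=\sum_{\alpha}\frac{\partial}{\partial t_{\alpha}}\,\dd\bar{x}_{\alpha}\wedge,
\end{equation*}
where $1\leq\alpha\leq N+1$, as well as
\begin{equation*}
D^{\prime}=\delta+\vartheta,\qquad D^{\prime\prime}=\db+\theta,\qquad D=D^{\prime}+D^{\prime\prime}.
\end{equation*}
The operator $D$ is the restriction to $Y$ of the connection on $\C^{N+1}$ with components $\partial_{x_{\alpha}}-\bar{x}_{\alpha}+t_{\alpha}$ and $\partial_{\bar{x}_{\alpha}}+\partial_{t_{\alpha}}$. These components commute, and so $D^{2}=0$. Since $D^{\prime}$ and $D^{\prime\prime}$ raise the bidegree by $(1,0)$ and $(0,1)$ respectively,
\begin{equation}\label{sq}
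(D^{\prime})^{2}=(D^{\prime\prime})^{2}=D^{\prime}D^{\prime\prime}+D^{\prime\prime}D^{\prime}=0.
\end{equation}

A unitary change of the coordinates $x$, together with the dual change of the variables $t$, leaves all these objects unchanged. At a given point of $Y$ we can therefore use \textit{adapted coordinates}, in which $\dd x_{1},\ldots,\dd x_{N}$ is an orthonormal coframe and $\dd x_{N+1}=0$. Let $\iota_{\alpha}$ and $\bar{\iota}_{\alpha}$ be the adjoints of $\dd x_{\alpha}\wedge$ and $\dd\bar{x}_{\alpha}\wedge$. At that point,
\begin{equation*}
\theta^{\ast}=\sum_{\alpha\leq N}\partial_{t_{\alpha}}\iota_{\alpha},\qquad
\vartheta^{\ast}=\sum_{\alpha\leq N}t_{\alpha}\bar{\iota}_{\alpha}.
\end{equation*}
The adjoint $\Lambda$ of $\omega\wedge$ satisfies $[\Lambda,\dd x_{\alpha}\wedge]=-i\bar{\iota}_{\alpha}$ and $[\Lambda,\dd\bar{x}_{\alpha}\wedge]=i\iota_{\alpha}$. Hence $[\Lambda,\theta]=-i\vartheta^{\ast}$ and $[\Lambda,\vartheta]=i\theta^{\ast}$. On the other hand, $\delta+\db$ is the Chern connection of the weight $e^{-|x|^{2}}$, so that $[\Lambda,\db]=-i\delta^{\ast}$ and $[\Lambda,\delta]=i\db^{\ast}$ (see \cite[Chapter VII, \S 1]{De}). Adding these relations,
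\begin{equation}\label{KI}
[\Lambda,D^{\prime\prime}]=-i(D^{\prime})^{\ast},\qquad[\Lambda,D^{\prime}]=i(D^{\prime\prime})^{\ast}.
\end{equation}
Let $\Delta=DD^{\ast}+D^{\ast}D$, and define $\Delta^{\prime}$ and $\Delta^{\prime\prime}$ similarly. As in the scalar case, (\ref{sq}), (\ref{KI}) and $\dd\omega=0$ imply formally that
\begin{equation*}
\Delta=2\Delta^{\prime}=2\Delta^{\prime\prime},\qquad[\Lambda,\Delta]=0.
\end{equation*}
In particular, $\Delta$ preserves each bidegree. It is elliptic there, because $\theta$ and $\vartheta$ have order zero.

\subsection{Harmonic forms}

A form $h$ is \textit{harmonic} if it is in $L^{2}$ and $\Delta h=0$ in the sense of distributions. It is then smooth, and so are its components of each bidegree, which are again harmonic. We write $\Pi$ for the orthogonal projection onto harmonic forms; it acts on each bidegree separately.

\begin{lemma}\label{L:harm}
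\begin{enumerate}
\item A harmonic form is annihilated by $D^{\prime}$, $D^{\prime\prime}$ and their adjoints.
\item If $\alpha$ is a smooth $L^{2}$ form with $D\alpha=0$, then $\alpha-\Pi\alpha$ is an $L^{2}$ limit of forms $D\beta$, with $\beta$ smooth and compactly supported. The same holds with $D^{\prime\prime}$ in place of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ is harmonic, an integration by parts in $(\Delta^{\prime\prime}h,\chi_{r}^{2}h)=0$ gives
\begin{equation*}
\|\chi_{r}D^{\prime\prime}h\|^{2}+\|\chi_{r}(D^{\prime\prime})^{\ast}h\|^{2}\leq\frac{C}{r}\|h\|\left(\|\chi_{r}D^{\prime\prime}h\|+\|\chi_{r}(D^{\prime\prime})^{\ast}h\|\right).
\end{equation*}
Letting $r\rightarrow\infty$, and arguing in the same way with $D^{\prime}$, we obtain Point 1.

By the definition of harmonic forms, $\alpha-\Pi\alpha$ is an $L^{2}$ limit of forms $\Delta\psi=DD^{\ast}\psi+D^{\ast}D\psi$, with $\psi$ smooth and compactly supported. The second term is orthogonal to $DD^{\ast}\psi$ and to the closed form $\alpha-\Pi\alpha$. Dropping it can only improve the approximation. The proof for $D^{\prime\prime}$ is identical.
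\end{proof}

Set $\nu(z)=(-\partial_{1}P(z),\ldots,-\partial_{N}P(z),1)$. The form $\sum_{\alpha}t_{\alpha}\dd x_{\alpha}$ vanishes on the tangent space of $Y$ at $z$ exactly when $t$ is a multiple of $\nu(z)$. If $h$ is a form of total degree $N$ and level $j$, its $(N,0)$-component is $h_{0}(z,t)\,\dd z$, with $h_{0}$ homogeneous of degree $j$ in $t$. We define the \textit{symbol} of $h$ by
\begin{equation*}
\sigma(h)(z)=h_{0}(z,\nu(z)).
\end{equation*}
The substitution $t=\nu(z)$ annihilates the range of $\theta$ and commutes with $\db$, since $\nu$ is holomorphic. Therefore
\begin{equation}\label{symb}
\sigma(D^{\prime\prime}\beta)=0,\qquad\text{and}\qquad D^{\prime\prime}h=0\ \Longrightarrow\ \sigma(h)\text{ is an entire function}.
\end{equation}
Note also that $\sigma$ is continuous from $L^{2}$ to $L_{\mathrm{loc}}^{2}$.

\begin{lemma}\label{L:inj}
Every harmonic form $h$ of total degree $N$ is primitive, that is, $\Lambda h=0$. If such a form has level $j$ and $\sigma(h)=0$, then $h=0$.
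\end{lemma}

\begin{proof}
In adapted coordinates, and on forms of type $(p,q,\ell)$,
\begin{equation*}
\square\triangleq\theta\theta^{\ast}+\theta^{\ast}\theta=\sum_{\alpha\leq N}t_{\alpha}\partial_{t_{\alpha}}+(N-p).
\end{equation*}
The eigenvalues of $\square$ are integers between $0$ and $\ell+N$. Let $\mathsf{p}$ be the projection onto its kernel: it keeps the components with $p=N$ and sets $t_{1}=\cdots=t_{N}=0$. Thus $\mathsf{p}h=0$ if $h$ has total degree less than $N$, and also if $h$ has total degree $N$, level $j$ and zero symbol.

Put $K=\theta^{\ast}(\square+\mathsf{p})^{-1}$, so that $\theta K+K\theta=1-\mathsf{p}$. On each type, $(\square+\mathsf{p})^{-1}$ is a fixed polynomial in $\square$. Hence $K$ is a polynomial in $\theta$ and $\theta^{\ast}$ with constant coefficients. The covariant derivatives of the forms $\dd x_{\alpha}$ on $Y$ are the components of the second fundamental form. It follows that $K$ and its covariant derivative are bounded on each type.

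Since $K$ anticommutes with exterior multiplication by $(0,1)$-forms, the operator $\rho=\db K+K\db$ has order zero. It is given by the $(0,1)$-part of the covariant derivative of $K$, and is therefore bounded. It maps the type $(p,q,\ell)$ to the type $(p-1,q+1,\ell-1)$, and
\begin{equation*}
D^{\prime\prime}K+KD^{\prime\prime}=1-\mathsf{p}+\rho.
\end{equation*}

Now let $h$ be harmonic, with $\mathsf{p}h=0$. Then $h=D^{\prime\prime}Kh+h_{1}$, where $h_{1}=-\rho h$. The form $h_{1}$ is smooth, square integrable and $D^{\prime\prime}$-closed. It has no component with $p=N$, so $\mathsf{p}h_{1}=0$, and we can repeat the step. Since $\rho^{N+1}=0$, we obtain $h=D^{\prime\prime}\beta$, with $\beta=K\sum_{r\leq N}(-\rho)^{r}h\in L^{2}$. By Lemma \ref{L:harm},
\begin{equation*}
\|h\|^{2}=\lim_{r\rightarrow\infty}(D^{\prime\prime}\beta,\chi_{r}h)=\lim_{r\rightarrow\infty}\left(\beta,[(D^{\prime\prime})^{\ast},\chi_{r}]h\right)=0.
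\end{equation*}
This proves the second assertion. It also shows that harmonic forms of total degree $N-2$ vanish, and the first assertion follows because $\Lambda$ preserves harmonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:HR}]
We prove (B-iii) for $s=1$, in three steps.

(\textit{Step 1: an indefinite pairing}) Let $(\mathsf{J}f)(t)=f(-t)$ for $f\in\mathfrak{F}$. For scalar forms $\phi,\phi^{\prime}$ and $f,f^{\prime}\in\mathfrak{F}$, set
\begin{equation*}
\{\phi f,\phi^{\prime}f^{\prime}\}=e^{-|x|^{2}}\langle\mathsf{J}f,f^{\prime}\rangle\,\phi\wedge\overline{\phi^{\prime}},
\end{equation*}
and extend this by sesquilinearity. On forms of total degree $N$, define $Q(\alpha,\alpha^{\prime})=i^{N^{2}}\int_{Y}\{\alpha,\alpha^{\prime}\}$. This Hermitian form is continuous on $L^{2}$.

Since $\mathsf{J}t_{\alpha}=-t_{\alpha}\mathsf{J}$, the terms coming from $\theta$ and $\vartheta$ cancel in Leibniz's rule, and
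\begin{equation*}
\dd\{\beta,\alpha\}=\{D\beta,\alpha\}+(-1)^{\deg\beta}\{\beta,D\alpha\}.
\end{equation*}
By Stokes' formula and Lemma \ref{L:harm}, $Q(\alpha,\alpha^{\prime})=Q(\Pi\alpha,\Pi\alpha^{\prime})$ whenever $\alpha$ and $\alpha^{\prime}$ are smooth, square integrable and $D$-closed.

A primitive scalar $(p,q)$-form $\phi$ with $p+q=N$ satisfies the pointwise Hodge--Riemann identity $i^{N^{2}}\phi\wedge\bar{\phi}=(-1)^{q}|\phi|^{2}\omega^{N}/N!$. Forms of distinct types are $Q$-orthogonal, and $\mathsf{J}=(-1)^{\ell}$ on the type $(p,q,\ell)$. Writing $\Pi_{j}\alpha$ for the component of level $j$ of $\Pi\alpha$, we deduce from Lemma \ref{L:inj} that, for $\alpha$ and $\alpha^{\prime}$ as above,
\begin{equation}\label{HRsum}
Q(\alpha,\alpha^{\prime})=\sum_{j}(-1)^{j}(\Pi_{j}\alpha,\Pi_{j}\alpha^{\prime}).
\end{equation}

(\textit{Step 2: the form }$G_{1}$) For $A\in E_{i}$, define
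\begin{equation*}
\alpha_{A}=A(z)\left(t_{N+1}-\overline{P(z)}\right)^{k+i}\dd z,
\end{equation*}
and extend the definition linearly to $E$. This form is in $L^{2}$. It is annihilated by $\delta+\theta$ because $p=N$, and by $\db+\vartheta$ because $\dd\bar{x}_{N+1}=\dd\bar{P}$. Hence it is $D$-closed. For $u,v,y\in\C$ one has
\begin{equation*}
e^{-|y|^{2}}\left\langle\mathsf{J}e^{u(t_{N+1}-\bar{y})},e^{v(t_{N+1}-\bar{y})}\right\rangle=e^{-(y+u)(\bar{y}+\bar{v})}.
\end{equation*}
Comparing the coefficients of $u^{b}\bar{v}^{c}$ gives $e^{-|y|^{2}}\langle\mathsf{J}(t_{N+1}-\bar{y})^{b},(t_{N+1}-\bar{y})^{c}\rangle=\kappa_{1}^{b,c}(y)$. Since $i^{N^{2}}\dd z\wedge\overline{\dd z}$ is $2^{N}$ times Lebesgue measure,
\begin{equation}\label{QG}
Q(\alpha_{A},\alpha_{B})=(2\pi)^{N}(-1)^{k}G_{1}(A,B),\qquad A,B\in E.
\end{equation}
For $A\in E_{i}$, the levels occurring in $\alpha_{A}$ are at most $k+i$. The component of level $k+i$ is $At_{N+1}^{k+i}\dd z$, which is $D^{\prime\prime}$-closed and has symbol $A$. By Lemma \ref{L:harm} and (\ref{symb}),
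\begin{equation}\label{top}
\sigma(\Pi_{k+i}\alpha_{A})=A.
\end{equation}

(\textit{Step 3: homogeneity}) Let the unit circle act on forms through the substitution
\begin{equation*}
z\mapsto\lambda z,\qquad t\mapsto\lambda\cdot t\triangleq(\lambda^{-1}t_{1},\ldots,\lambda^{-1}t_{N},\lambda^{-d}t_{N+1}).
\end{equation*}
This action is unitary, preserves types and commutes with $D$. It therefore commutes with each $\Pi_{j}$. Every $\alpha_{A}$ is multiplied by the same factor $\lambda^{m-kd+N}$. Let $\cH_{j}$ be the space of harmonic forms of total degree $N$ and level $j$ that are multiplied by this factor.

We have $\nu(\lambda z)=\lambda^{d}\,(\lambda\cdot\nu(z))$. For $h\in\cH_{j}$, it follows that
\begin{equation*}
\sigma(h)(\lambda z)=\lambda^{m+(j-k)d}\,\sigma(h)(z).
\end{equation*}
The function $\sigma(h)$ is entire. If $j<k$ the exponent is negative, because $m<d$, and so $\sigma(h)=0$. If $j\geq k$, then $\sigma(h)\in E_{j-k}$. By Lemma \ref{L:inj} and (\ref{top}), $\cH_{j}=\{0\}$ for $j<k$, and $\sigma$ is a bijection from $\cH_{k+i}$ onto $E_{i}$.

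The map $u\mapsto\Pi\alpha_{u}$ is thus triangular with invertible diagonal blocks. It sends $F_{j}$ bijectively onto $\cH_{k}\oplus\cdots\oplus\cH_{k+j}$. By (\ref{HRsum}) and (\ref{QG}), an element $u\in F_{j}$ is $G_{1}$-orthogonal to $F_{j-1}$ if and only if $\Pi\alpha_{u}\in\cH_{k+j}$. In that case $(2\pi)^{N}(-1)^{j}G_{1}(u,u)=\|\Pi\alpha_{u}\|^{2}$, which is positive when $u\neq 0$.
\end{proof}

\section{Gaussian mixtures}

Assign positive integer weights $w_{1},\ldots,w_{N}$ to the coordinates of $\C^{N}$. A polynomial $P$ is \textit{weighted homogeneous} of degree $d$ if $P(\lambda^{w_{1}}z_{1},\ldots,\lambda^{w_{N}}z_{N})=\lambda^{d}P(z)$. For a non-zero polynomial $R$, we write $\gamma^{R}$ for the probability measure proportional to $|R|^{2}\gamma_{N}$. Relation (\ref{mix}) is the case $R=1$ of the next result; the general case is needed in Section 5.

\begin{theorem}\label{T:main}
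Let $P$ and $R\neq 0$ be weighted homogeneous polynomials, for the same weights, of degrees $d$ and $m$, where $0\leq m<d$. Then $P$ is a Gaussian mixture under $\gamma^{R}$.
\end{theorem}

\textbf{Remarks --} (a) The holomorphic Wiener chaos of order $d\geq 1$ is the $L^{2}$ closure of the homogeneous polynomials of degree $d$ in a sequence of independent standard complex Gaussian variables. By Lemma \ref{L:M}, each of its elements is a Gaussian mixture.

(b) The condition $m<d$ is sharp. If $N=1$, $P=z^{d}$ and $R=z^{m}$, the density of $|P|^{2}$ is proportional to $x^{(m+1)/d-1}\exp(-x^{1/d})$. For $m\geq d$ it is not even decreasing.

(c) There is no analogue for real chaoses, even symmetric ones. If $g$ is a standard real Gaussian variable, the density of $g^{3}-3g$ is bounded near $0$ and unbounded near $\pm 2$.

\bigskip

We record two consequences before giving the proof. In both, $Z$ has law $\gamma_{N}$, $P\neq 0$ is homogeneous of degree $d\geq 1$, and $V$ is as in (\ref{mix}). Note that $V>0$ a.s., since $P(Z)\neq 0$ a.s.

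\begin{corollary}\label{C:prop}
Suppose that $\E|P(Z)|^{2}=1$. Then:
\begin{enumerate}
\item $|P(Z)|^{2}$ has a completely monotone density, and $\mathrm{Re}\,P(Z)$ is symmetric and unimodal, with a strictly positive characteristic function;
\item $\E\Phi(|P(Z)|^{2})\geq\E\Phi(\cE)$ for every convex function $\Phi$ on $[0,\infty)$;
\item the function $p\mapsto\|P(Z)\|_{p}/\|\xi\|_{p}$ is non-decreasing on $(0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The density in Point 1 is $x\mapsto\E[V^{-1}e^{-x/V}]$, and $\mathrm{Re}\,P(Z)$ is a mixture of centered normal laws. Point 2 is Jensen's inequality, applied to $V$ conditionally on $\cE$. The ratio in Point 3 equals $\|\sqrt{V}\|_{p}$.
\end{proof}

For $d\geq 2$, let $\widetilde{\alpha}(P)$ be the \textit{minimal exponent} of $P$, that is, minus the largest root of $b_{P}(s)/(s+1)$, where $b_{P}$ is the Bernstein--Sato polynomial. According to \cite[Theorem 1.1 and the discussion following it]{DLY}, the largest pole of the meromorphic continuation of $\E|P(Z)|^{2s}/\Gamma(1+s)$ is $-\widetilde{\alpha}(P)$. Theorem \ref{T:main} turns this into an integrability criterion.

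\begin{corollary}\label{C:zeta}
For $d\geq 2$ and $c>0$, one has $\E V^{-c}<\infty$ if and only if $c<\widetilde{\alpha}(P)$.
\end{corollary}

\begin{proof}
For $\mathrm{Re}\,s>0$, $\E|P(Z)|^{2s}/\Gamma(1+s)=\E V^{s}$. The abscissa of convergence of the Laplace transform of a positive measure is a singular point \cite[Chapter II, Theorem 5b]{Wi}. The abscissa of $\E V^{s}$ is therefore the largest pole. At the pole itself the expectation is infinite, since otherwise $\E V^{s}$ would remain bounded to the right of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The law of $P$ under $\gamma^{R}$ is rotation invariant, so we must show that the law of $X=|P|^{2}$ is in $\M$.

Suppose first that all the weights equal one and that $P$ is non-singular. By (\ref{kappa}), $\kappa_{s}^{k,k}(y)=(-s)^{k}k!\,L_{k}(s|y|^{2})e^{-s|y|^{2}}$, where $L_{k}$ is the $k$th Laguerre polynomial. We apply Theorems \ref{T:sign} and \ref{T:HR} with $u=R$. They show that, for every $k\geq 1$, the function
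\begin{equation*}
\varphi_{k}(s)=\int L_{k}(sX/k)\,e^{-sX/k}\,\dd\gamma^{R}
\end{equation*}
is completely monotone. For $x\geq 0$ one has $|L_{k}(x)|\leq e^{x/2}$ and $L_{k}(x/k)\rightarrow J_{0}(2\sqrt{x})$ (see \cite[(7.21.3) and Theorem 8.1.3]{Sz}). By dominated convergence, $\varphi_{k}(s)\rightarrow\int J_{0}(2\sqrt{sX})\,\dd\gamma^{R}$, and Lemma \ref{L:M} gives the conclusion.

The singular polynomials of degree $d$ form an algebraic set, which is proper because it does not contain $\sum_{\alpha}z_{\alpha}^{d}$. Non-singular polynomials are thus dense, and Lemma \ref{L:M} removes the assumption on $P$.

For general weights, substitute
\begin{equation*}
z_{\alpha}=(n\,w_{\alpha}!)^{-1/2}\sum_{i=1}^{n}y_{\alpha,i}^{w_{\alpha}},\qquad\alpha=1,\ldots,N.
\end{equation*}
Then $P$ and $R$ become polynomials $P_{n}$ and $R_{n}\neq 0$ in $y$, homogeneous of degrees $d$ and $m$ in the ordinary sense. Let $y$ be standard Gaussian. By the central limit theorem, the law of $z$ converges to $\gamma_{N}$, and each of its moments stays bounded. Hence the law of $P_{n}$ under $\gamma^{R_{n}}$ converges to the law of $P$ under $\gamma^{R}$, and Lemma \ref{L:M} applies once more.
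\end{proof}

\section{Limit laws of Husimi functions}

\subsection{The classification}

\textbf{Definition D --} A \textit{system} is a finite list of pairs of integers $(N_{i},d_{i})$, $i=1,\ldots,n$, with $N_{i}\geq 2$ and $d_{i}\geq 1$. Its \textit{dimension} is $M=\sum_{i}(N_{i}-1)$. Let $U=(U_{1},\ldots,U_{n})$, where the $U_{i}$ are independent and uniform on the unit spheres of the spaces $\C^{N_{i}}$. A \textit{state} is a polynomial $\psi$ on $\prod_{i}\C^{N_{i}}$, homogeneous of degree $d_{i}$ in the $i$th group of variables, such that $\E|\psi(U)|^{2}=1$. We write $X_{\psi}=|\psi(U)|^{2}$.

\bigskip

States correspond to the unit vectors of $\bigotimes_{i}\mathrm{Sym}^{d_{i}}(\C^{N_{i}})$. The variable $X_{\psi}$ is the Husimi function, normalized to have mean one, at a uniform point of the phase space $\prod_{i}\mathbb{CP}^{N_{i}-1}$. The case $(N_{i},d_{i})=(2,1)$ describes $n$ qubits, and the case $n=1$ is the setting of \cite{LS2}.

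\begin{theorem}\label{T:husimi}
For a probability measure $\mu$ on $[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is the weak limit of the laws of $X_{\psi}$, for some sequence of systems and states with $M\rightarrow\infty$;
\item $\mu$ is the law of $V\cE$, where $V\geq 0$ is independent of $\cE$ and $\E V\leq 1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:flat}
For every continuous convex function $\Phi$ on $[0,\infty)$, and along every sequence of systems with $M\rightarrow\infty$,
\begin{equation*}
\min_{\psi}\E\Phi(X_{\psi})\longrightarrow\int_{0}^{\infty}\Phi(x)e^{-x}\,\dd x.
\end{equation*}
\end{corollary}

\textbf{Remark --} One cannot simply replace each $U_{i}$ by a Gaussian vector. For $n$ qubits this would multiply $X_{\psi}$ by a product of $n$ independent Gamma variables, whose fluctuations hide those of $X_{\psi}$. We shall instead perturb $U$ slightly. This produces a polynomial which is only approximately homogeneous, and we deal with such polynomials first.

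\subsection{Almost homogeneous polynomials}

For a large integer $T$, let $\mathcal{W}_{T}$ be the set of integers $k$ such that $|k-T|\leq T^{3/5}$.

\begin{proposition}\label{P:almost}
There is a sequence $\eta(T)\rightarrow 0$ with the following property. Let $F=\sum_{k\in\mathcal{W}_{T}}F_{k}$ be a polynomial on $\C^{N}$, with $F_{k}$ homogeneous of degree $k$, and let $Z$ have law $\gamma_{N}$. Then there exist a Gaussian mixture $W$ and a random variable $\widetilde{F}$ such that
\begin{equation*}
|\widetilde{F}|\overset{\mathrm{law}}{=}|F(Z)|\qquad\text{and}\qquad\E|W-\widetilde{F}|^{2}\leq\eta(T)\,\E|F(Z)|^{2}.
\end{equation*}
They are defined on a probability space depending only on $T$ and $N$, and they depend linearly on $F$.
\end{proposition}

\begin{proof}
Put $d=T+\lfloor T^{3/5}\rfloor$ and $w=\lceil T^{3/10}\rceil$. For $k\in\mathcal{W}_{T}$, write $d-k=a_{k}w+b_{k}$ with $0\leq b_{k}<w$. The integers $a_{k}$, $b_{k}$ and $w$ all lie between $0$ and $2T^{3/10}$.

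Give weight one to the coordinates of $z$, and add two variables $y_{1},y_{2}$ of weights $1$ and $w$. Let $m_{1}=\lfloor T/4\rfloor$, $m_{2}=\lfloor T/(4w)\rfloor$ and $Y_{i}=y_{i}/\sqrt{m_{i}}$. For a fixed integer $r\geq 1$, set
\begin{equation*}
W=\sum_{k\in\mathcal{W}_{T}}F_{k}(z)\,Y_{1}^{b_{k}}Y_{2}^{a_{k}},\qquad R=y_{1}^{m_{1}}y_{2}^{m_{2}}\,(Y_{1}^{w}+Y_{2})^{r}.
\end{equation*}
These polynomials are weighted homogeneous. The degree of $W$ is $d$, and the degree of $R$ is at most $T/2+rw$, which is less than $d$ for large $T$. By Theorem \ref{T:main}, $W$ is a Gaussian mixture under $\gamma^{R}$. Under this measure, $z$ is standard Gaussian and independent of $(y_{1},y_{2})$.

Write $Y_{i}=|Y_{i}|e^{i\tau_{i}}$. Let $\beta\in(-\pi,\pi]$ be congruent to $\tau_{2}-w\tau_{1}$ modulo $2\pi$, and put $\tau=\tau_{1}+\beta/w$. Define
\begin{equation*}
\widetilde{F}=e^{id\tau}F(e^{-i\tau}z)=\sum_{k\in\mathcal{W}_{T}}F_{k}(z)\,e^{i(d-k)\tau}.
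\end{equation*}
Then $|\widetilde{F}|$ has the law of $|F(Z)|$. Since $e^{iw\tau}=e^{i\tau_{2}}$ and the variables $F_{k}(z)$ are orthogonal,
\begin{equation}\label{err}
\E|W-\widetilde{F}|^{2}=\sum_{k\in\mathcal{W}_{T}}\epsilon_{k}\,\E|F_{k}(Z)|^{2},\qquad
\epsilon_{k}=\int\left||Y_{1}|^{b_{k}}|Y_{2}|^{a_{k}}e^{-ib_{k}\beta/w}-1\right|^{2}\dd\gamma^{R}.
\end{equation}

To estimate $\epsilon_{k}$, let $\mathbb{Q}$ be the probability proportional to $|y_{1}^{m_{1}}y_{2}^{m_{2}}|^{2}\gamma_{2}$. Under $\mathbb{Q}$, the angle $\beta$ is uniform and $|y_{i}|^{2}$ has the Gamma law with parameter $m_{i}+1$. Observe that $T^{3/5}/m_{i}\rightarrow 0$. For every constant $C$, we deduce that
\begin{equation*}
\E_{\mathbb{Q}}|Y_{i}|^{c}=\frac{\Gamma(m_{i}+1+c/2)}{\Gamma(m_{i}+1)\,m_{i}^{c/2}}\longrightarrow 1,
\end{equation*}
uniformly for $0\leq c\leq CT^{3/10}$. Expanding even powers of $|Y_{i}|^{c}-1$, we see that $|Y_{i}|^{c}\rightarrow 1$ in every $L^{p}(\mathbb{Q})$, $p<\infty$, uniformly for $0\leq c\leq 2T^{3/10}$.

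The law of $(y_{1},y_{2})$ under $\gamma^{R}$ has a density with respect to $\mathbb{Q}$ proportional to $\big||Y_{1}|^{w}+|Y_{2}|e^{i\beta}\big|^{2r}$. The difference between this quantity and $|1+e^{i\beta}|^{2r}$ tends to zero in every $L^{p}(\mathbb{Q})$. Since $|e^{-ib_{k}\beta/w}-1|\leq|\beta|$,
\begin{equation*}
\limsup_{T\rightarrow\infty}\ \max_{k\in\mathcal{W}_{T}}\epsilon_{k}\leq\frac{\int_{-\pi}^{\pi}\beta^{2}\cos^{2r}(\beta/2)\,\dd\beta}{\int_{-\pi}^{\pi}\cos^{2r}(\beta/2)\,\dd\beta}.
\end{equation*}
The right-hand side tends to zero as $r\rightarrow\infty$, and the numbers $\epsilon_{k}$ depend neither on $F$ nor on $N$. The result follows from (\ref{err}) by letting $r=r(T)$ tend to infinity slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:husimi}]
(\textit{1 implies 2}) It suffices to show that $\mu\in\M$, because Fatou's lemma then gives $\E V\leq 1$. We omit the index of the sequence. After passing to a subsequence and reordering the factors, we are in one of three cases:
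\begin{description}
\item[(I)] $n\rightarrow\infty$;
\item[(II)] $N_{1}\rightarrow\infty$ and $d_{1}\rightarrow\infty$;
\item[(III)] $N_{1}\rightarrow\infty$ and $d_{1}$ is constant.
\end{description}

In Case (III), write $U_{1}=Z/|Z|$, with $Z$ of law $\gamma_{N_{1}}$. Conditionally on $U_{2},\ldots,U_{n}$, the variable $(|Z|^{2}/N_{1})^{d_{1}}X_{\psi}$ is the squared modulus of a homogeneous polynomial in $Z$. Its law is in $\M$, by Theorem \ref{T:main} and Lemma \ref{L:M}. Since $|Z|^{2}/N_{1}\rightarrow 1$ in probability, $\mu\in\M$.

In the other two cases, fix a large integer $T$. We define vectors $\zeta_{i}\in\C^{N_{i}}$, orthogonal to the first basis vector $e_{1}$, as linear functions of a standard Gaussian vector $z$:
\begin{eqnarray*}
\text{(I)} &&\zeta_{i}=\left(T/(nd_{i})\right)^{1/2}z_{i}\,e_{2},\qquad z\in\C^{n};\\
\text{(II)} &&\zeta_{1}=\left(T/((N_{1}-1)d_{1})\right)^{1/2}(0,z),\quad\zeta_{i}=0\text{ for }i\geq 2,\qquad z\in\C^{N_{1}-1}.
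\end{eqnarray*}
In both cases, $S=\sum_{i}d_{i}|\zeta_{i}|^{2}$ is $T$ times the average of a growing number of independent copies of $\cE$. Thus $S\rightarrow T$ in probability, and $\E e^{cS}\rightarrow e^{cT}$ for every $c>0$. Moreover, $\max_{i}|\zeta_{i}|\rightarrow 0$ in probability.

Let $g=(g_{1},\ldots,g_{n})$ consist of independent Haar unitary matrices, independent of $z$, and consider the following polynomial in $z$:
\begin{equation*}
F^{g}(z)=e^{-T/2}\,\psi\big(g_{1}(e_{1}+\zeta_{1}),\ldots,g_{n}(e_{1}+\zeta_{n})\big).
\end{equation*}
For fixed $z$, the vector $g_{i}(e_{1}+\zeta_{i})$ is uniform on the sphere of radius $(1+|\zeta_{i}|^{2})^{1/2}$. Hence, conditionally on $z$,
\begin{equation}\label{rad}
|F^{g}(z)|^{2}\overset{\mathrm{law}}{=}e^{-T}\prod_{i}(1+|\zeta_{i}|^{2})^{d_{i}}\ X_{\psi}.
\end{equation}
The factor in front of $X_{\psi}$ tends to one in probability, and so the law of $|F^{g}(z)|^{2}$ converges to $\mu$.

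Let $F_{k}^{g}$ be the homogeneous component of degree $k$ of $F^{g}$. In (\ref{rad}), replace $z$ by $\lambda z$ with $\lambda\in\C$, integrate with respect to $g$, and compare the coefficients of $|\lambda|^{2k}$. The Taylor coefficients of $(1+x)^{d_{i}}$ are at most those of $e^{d_{i}x}$, and therefore
\begin{equation*}
\E\left[|F_{k}^{g}(z)|^{2}\mid z\right]\leq e^{-T}S^{k}/k!.
\end{equation*}
Put $F_{\ast}^{g}=\sum_{k\in\mathcal{W}_{T}}F_{k}^{g}$. For fixed $g$, the components are orthogonal with respect to $z$. We obtain
\begin{eqnarray*}
\E|F_{\ast}^{g}(z)|^{2} &\leq&\E e^{S-T}\longrightarrow 1,\\
\E|F^{g}(z)-F_{\ast}^{g}(z)|^{2} &\leq&T^{-6/5}\,\E\sum_{k\geq 0}(k-T)^{2}e^{-T}\frac{S^{k}}{k!}\\
&=&T^{-6/5}\,\E\left[e^{S-T}\left(S+(S-T)^{2}\right)\right]\longrightarrow T^{-1/5}.
\end{eqnarray*}

Apply Proposition \ref{P:almost} to $F_{\ast}^{g}$ for each $g$. The resulting variable $W^{g}$ depends measurably on $g$, and it remains a Gaussian mixture when $g$ is random, by Lemma \ref{L:M}. Let $\mu^{\prime}$ be the image of $\mu$ under the square root. The above estimates show that the bounded Lipschitz distance from $\mu^{\prime}$ to the set of laws of moduli of Gaussian mixtures is at most $T^{-1/10}+\eta(T)^{1/2}$. This set is closed and $T$ is arbitrary, so $\mu\in\M$.

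(\textit{2 implies 1}) Let $v\geq 0$ be continuous on $[0,1]$, with integral one. Consider the system $(2,d),(d+1,1)$, and the state
\begin{equation*}
\psi(u,u^{\prime})=c_{d}\sqrt{d+1}\,\sum_{k=0}^{d}\left[\binom{d}{k}v(k/d)\right]^{1/2}u_{1}^{k}u_{2}^{d-k}\,u_{k+1}^{\prime},
\end{equation*}
where $c_{d}$ is a normalizing constant. By unitary invariance in $u^{\prime}$, the variable $X_{\psi}$ has the law of $c_{d}^{2}\,v_{d}(\Theta)\,(d+1)B_{d}$. Here $v_{d}$ is the $d$th Bernstein polynomial of $v$, $\Theta$ is uniform on $[0,1]$, and $B_{d}$ is an independent Beta$(1,d)$ variable. As $d\rightarrow\infty$, $v_{d}\rightarrow v$ uniformly, $c_{d}\rightarrow 1$, and $(d+1)B_{d}$ converges in law to $\cE$. Hence the law of $v(\Theta)\cE$ is a limit law.

Every $V\geq 0$ with $\E V\leq 1$ is a limit in law of such variables $v(\Theta)$: approximate its quantile function in $L^{1}$, and add a narrow peak to make the integral equal to one. The set of limit laws is closed, by a diagonal argument, and the proof is complete.
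\end{proof}

\begin{proof}[Proof of Corollary \ref{C:flat}]
Let $\mathsf{D}$ be the dimension of the space of polynomials attached to the system, and choose $\psi$ uniformly on its unit sphere. Since the unitary groups act transitively, evaluation at any point of the product of spheres has squared norm $\mathsf{D}$. Thus $|\psi(U)|^{2}$ has the law of $\mathsf{D}B$, where $B$ is Beta$(1,\mathsf{D}-1)$. Now $\cE$ is the product, in law, of $\mathsf{D}B$ and of an independent Gamma variable with mean one. By Jensen's inequality,
\begin{equation*}
\min_{\psi}\E\Phi(X_{\psi})\leq\E\Phi(\mathsf{D}B)\leq\E\Phi(\cE).
\end{equation*}

For the lower bound, take a minimizer in each system. The laws of $X_{\psi}$ are tight, so by Theorem \ref{T:husimi} we may assume that they converge to the law of $V\cE$, with $\E V\leq 1$. For $t>0$, the function $v\mapsto\E\min(v\cE,t)$ is concave and non-decreasing. Hence $\lim\E\min(X_{\psi},t)\leq\E\min(\cE,t)$. Since $\E X_{\psi}=\E\cE=1$, this gives
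\begin{equation*}
\lim\E(X_{\psi}-t)_{+}\geq\E(\cE-t)_{+},\qquad\lim\E(t-X_{\psi})_{+}\geq\E(t-\cE)_{+}.
\end{equation*}
Up to an affine function, $\Phi(x)$ is the integral, against the positive measure $\Phi^{\prime\prime}(\dd t)$, of $(t-x)_{+}$ for $t\leq 1$ and of $(x-t)_{+}$ for $t>1$. Fatou's lemma concludes the proof.
\end{proof}

\subsection{Examples: flat polynomials and random product measurements}

(a) Take $n=1$ and $\Phi(x)=-\sqrt{x}$. Among the non-zero homogeneous polynomials of degree $d$ on the unit sphere of $\C^{N}$, the largest value of $\|\psi\|_{1}/\|\psi\|_{2}$ converges to $\sqrt{\pi}/2$ as $N\rightarrow\infty$. Since Corollary \ref{C:flat} holds along every sequence of systems, the convergence is uniform in $d\geq 1$.

(b) Measure each qubit of a pure $n$-qubit state in an independent Haar-distributed basis. The probability of any given outcome has the law of $2^{-n}X_{\psi}$. The expected total variation distance between the distribution of the outcomes and the uniform distribution is therefore $\frac{1}{2}\E|X_{\psi}-1|$. Since $\E|\cE-1|=2/e$, this distance is at least $1/e-o(1)$ for \textit{every} pure state, and the constant $1/e$ cannot be improved.

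\end{document}
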